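\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\n}{{\mathfrak n}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Strominger K\"ahler-like nilmanifolds via Lie's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the classification, due to Zhao and Zheng, of left invariant Hermitian structures on nilpotent Lie groups whose Strominger (or Bismut) connection is K\"ahler-like. The connection is diagonalized by Lie's theorem, and the Lie brackets are then read off. No result on pluriclosed metrics or on parallel torsion is needed. The same argument classifies the structures with parallel Strominger torsion, without assuming that the complex structure is nilpotent.
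\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Hermitian manifold carries exactly one connection $\nabla$ that preserves the metric $g=\langle\, ,\, \rangle$ and the complex structure $J$, and whose torsion $T(X,Y,Z)=\langle T(X,Y),Z\rangle$ is a $3$-form. This is the {\em Strominger connection} \cite{Strominger}, also named after Bismut \cite{Bismut}. Its curvature
$$ R(X,Y,Z,W)=\langle \nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z,\, W\rangle $$
is skew-symmetric in each pair of arguments and $J$-invariant in the last pair. Following Yang and Zheng \cite{YZ} and Angella, Otal, Ugarte and Villacampa \cite{AOUV}, one calls the manifold {\em Strominger K\"ahler-like} when $R$ also satisfies the first Bianchi identity\footnote{Equivalently, $R(X,Y,Z,W)=R(Z,Y,X,W)$ whenever $X$ and $Z$ are of type $(1,0)$. The definition displayed in \cite{ZZ1} is to be read in this way, as in \cite{ZZ3}. If imposed on all real vectors, this symmetry would force $R=0$.}
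\begin{equation}\label{eq:KL}
{\mathfrak S}\, R(X,Y,Z,W)=0 .
\end{equation}
Here and below ${\mathfrak S}$ is the cyclic sum over $X,Y,Z$. As in Riemannian geometry \cite[Ch.~V, \S 1]{KN}, the identity (\ref{eq:KL}) and the two skew-symmetries imply the {\em pair symmetry}
\begin{equation}\label{eq:pair}
R(X,Y,Z,W)=R(Z,W,X,Y).
\end{equation}

A {\em Lie-Hermitian manifold} $(G,J,g)$ is a Lie group with a left invariant Hermitian structure. We write $\g$ for its Lie algebra and $n$ for its complex dimension. A {\em unitary basis} of $\g$ will mean an orthonormal basis $\eps_1,\ldots,\eps_{2n}$ with $\eps_{n+i}=J\eps_i$. The aim of this note is a simple proof of the main theorem of Zhao and Zheng \cite{ZZ1}, whose case $n=3$ goes back to \cite{AOUV}.

\begin{theorem}[\cite{ZZ1}]\label{thm:SKL}
Let $(G,J,g)$ be a Lie-Hermitian manifold with $G$ nilpotent, and put $\n=[\g,\g]$. It is Strominger K\"ahler-like if and only if one can find a unitary basis $\eps$ of $\g$, an orthonormal basis $X_1,\ldots,X_s$ of $\n$, an integer $r$ and numbers $\lambda_1,\ldots,\lambda_s>0$ such that
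$$ \n+J\n=\operatorname{span}\{\eps_i,\,\eps_{n+i} : r<i\leq n\} $$
and the non-zero brackets of basis vectors are, up to order,
$$ [\eps_i,\eps_{n+i}]=\lambda_iX_i, \qquad 1\leq i\leq s. $$
In this case $\g$ is at most $2$-step nilpotent, $J$ is abelian, and $n-r\leq s\leq\min\{r,2(n-r)\}$. The metric is K\"ahler exactly when $s=0$ and $r=n$.
\end{theorem}

The proof in \cite{ZZ1} is a computation with structure constants which starts from two substantial theorems. The first says that a Strominger K\"ahler-like metric is pluriclosed and has parallel torsion \cite{ZZ2}. The second says that a nilpotent Lie algebra with a pluriclosed metric is at most $2$-step and has $J$-invariant center. It comes from Enrietti, Fino and Vezzoni \cite{EFV}; the proof of the $2$-step assertion was later found to be incomplete (see \cite{AL}), and the assertion was established by Arroyo and Nicolini \cite{AN}. Strominger K\"ahler-like manifolds have since been classified in general, by Barbaro, Pediconi and Tardini \cite{BPT} and by Moroianu and Schwahn \cite{MS}. These works rest on the first theorem and on holonomy theory.

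We use none of these results. Beyond the facts recalled above, we quote only the Bianchi identity for a connection with torsion and Lie's theorem on solvable Lie algebras. The idea is that, by (\ref{eq:pair}), the connection is a representation of the nilpotent Lie algebra $\g^{1,0}$, so it is triangular. A comparison of its two Ricci forms shows that it is in fact diagonal. This splits $\g$ into $n$ parallel planes, and the planes turn out to commute.

Since (\ref{eq:KL}) is needed in full only at the last step, we also obtain the following.

\begin{theorem}\label{thm:BTP}
For a Lie-Hermitian manifold $(G,J,g)$ with $G$ nilpotent, the following are equivalent:
\begin{enumerate}
\item[(a)] $\nabla T=0$;
\item[(b)] $R$ has the pair symmetry {\rm (\ref{eq:pair})};
\item[(c)] in some unitary basis, the vectors $[\eps_i,\eps_{n+i}]$ are central and all other brackets of basis vectors vanish.
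\end{enumerate}
\end{theorem}

The equivalence of (a) and (c) was proved by Zhao and Zheng \cite[Proposition 1.10]{ZZ3} for nilpotent complex structures, and by Barbaro and Pediconi \cite[Theorem D]{BP} under the additional hypothesis $\nabla R=0$. To our knowledge it is new without these assumptions.

Several ingredients are familiar. The link between (\ref{eq:pair}) and the total skew-symmetry of $\nabla T$ is due to Ivanov \cite{Ivanov}. For $B=J$, the vector in Lemma \ref{lem:central} is a multiple of $J$ applied to the Lee field, whose Killing property is known when the torsion is parallel (see \cite{BP}). Formula (\ref{eq:ricci}) is the nilpotent case of a known expression for the Ricci form \cite{Vezzoni}. The proof of Lemma \ref{lem:diag} is an elementary instance of the principle that zeros of a moment map are semisimple representations \cite{King}. The vanishing of operators that are both normal and nilpotent is already used in \cite{ZZ1} for the Chern connection, and Lemma \ref{lem:model} is a real form of the direct verifications in \cite{ZZ1,ZZ3}.

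\section{The Strominger K\"ahler-like case}

Let $(G,J,g)$ be a Lie-Hermitian manifold. By uniqueness, $\nabla$ is left invariant. So for $X\in\g$ we may regard $\nabla_X$ as a skew-symmetric endomorphism of $\g$ commuting with $J$, and
\begin{equation}\label{eq:basic}
[X,Y]=\nabla_XY-\nabla_YX-T(X,Y), \qquad R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}.
\end{equation}
Because $T$ is a $3$-form, the first formula gives
\begin{equation}\label{eq:sym}
\langle [X,Y],Y\rangle=-\langle\nabla_YX,Y\rangle=\langle X,\nabla_YY\rangle .
\end{equation}
The Bianchi identity with torsion \cite[Ch.~III, Theorem 5.3]{KN} takes the form
\begin{equation}\label{eq:bianchi}
{\mathfrak S}\,R(X,Y,Z,W)={\mathfrak S}\,\big\{\langle T(X,Y),T(Z,W)\rangle+(\nabla_XT)(Y,Z,W)\big\}.
\end{equation}

{\em In Lemmas \ref{lem:central}--\ref{lem:bracket} we assume that $G$ is nilpotent and that {\rm (\ref{eq:pair})} holds.} Put $W=X$ in (\ref{eq:bianchi}). The left side becomes $R(X,Y,Z,X)-R(Z,X,X,Y)=0$. On the right the quadratic terms cancel, and only one derivative term survives. Hence
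\begin{equation}\label{eq:killing}
(\nabla_XT)(Y,Z,X)=0 .
\end{equation}
Let $u_1,\ldots,u_{2n}$ be any orthonormal basis of $\g$. Since $\tr\ad_X=0$ for all $X$, summing (\ref{eq:sym}) over $Y=u_a$ yields
\begin{equation}\label{eq:div}
\sum_a\nabla_{u_a}u_a=0 .
\end{equation}

\begin{lemma}\label{lem:central}
Let $B$ be a skew-symmetric endomorphism of $\g$ commuting with every $\nabla_X$. Then the vector $\zeta_B=\sum_a[u_a,Bu_a]$ equals $-\sum_aT(u_a,Bu_a)$ and is central.
\end{lemma}

\begin{proof}
As $B$ is skew-symmetric, $-\sum_a\nabla_{Bu_a}u_a=\sum_a\nabla_{u_a}Bu_a=B\sum_a\nabla_{u_a}u_a=0$. So the formula for $\zeta_B$ follows from (\ref{eq:basic}). It exhibits $\zeta_B$ as a contraction of $T$ with the parallel tensor $B$. Therefore, by (\ref{eq:sym}) and (\ref{eq:killing}),
$$ \langle[\zeta_B,X],X\rangle=-\langle\nabla_X\zeta_B,X\rangle=\sum_a(\nabla_XT)(u_a,Bu_a,X)=0 . $$
Thus $\ad_{\zeta_B}$ is skew-symmetric. Being nilpotent, it is zero.
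\end{proof}

Next we compare the two Ricci forms.

\begin{lemma}\label{lem:moment}
The endomorphism $P=\sum_a[\nabla_{u_a},\nabla_{Ju_a}]$ vanishes.
\end{lemma}

\begin{proof}
First note that $\tr(J\ad_X)=0$. Indeed, $\g^{1,0}$ is a subalgebra of $\g^{\mathbb C}=\g^{1,0}\oplus\g^{0,1}$. So for $x=X-\sqrt{-1}JX$, the nilpotent operator $\ad_x$ is block triangular, with nilpotent diagonal blocks. As $J$ is scalar on each summand, $\tr(J\ad_x)=0$, and we take the real part.

Write $\zeta=\zeta_J$. By (\ref{eq:basic}), (\ref{eq:div}) and Lemma \ref{lem:central},
$$ \tr(J\nabla_X)=-\sum_a\big\langle\nabla_{u_a}X+[X,u_a]+T(X,u_a),\,Ju_a\big\rangle=0+0+\langle\zeta,X\rangle . $$
Since $J$ commutes with $\nabla_X$, we have $\tr(J[\nabla_X,\nabla_Y])=0$, and so
\begin{equation}\label{eq:ricci}
\sum_aR(X,Y,u_a,Ju_a)=-\tr\big(JR(X,Y)\big)=\langle\zeta,[X,Y]\rangle .
\end{equation}
On the other hand, $\sum_aR(u_a,Ju_a)=P-\nabla_\zeta$. Pair symmetry therefore gives
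$$ \langle PX,Y\rangle=\langle\nabla_\zeta X,Y\rangle+\langle\zeta,[X,Y]\rangle . $$
Since $\zeta$ is central, $\nabla_\zeta X=\nabla_X\zeta+T(\zeta,X)$. Substitute this, and expand $[X,Y]$ by (\ref{eq:basic}). The torsion terms cancel, as do $\langle\nabla_X\zeta,Y\rangle$ and $\langle\zeta,\nabla_XY\rangle$, which leaves
$$ \langle PX,Y\rangle=\langle X,\nabla_Y\zeta\rangle . $$
Now $P$ is skew-symmetric and commutes with $J$. Hence $\nabla_Y\zeta=-PY$, and
$$ 0=\langle\zeta,\nabla_{J\zeta}\zeta\rangle=\langle P\zeta,J\zeta\rangle=-2\sum_a\langle\nabla_{Ju_a}\zeta,\,J\nabla_{u_a}\zeta\rangle=-2\sum_a|Pu_a|^2 , $$
where the third equality comes from the definition of $P$.
\end{proof}

\begin{lemma}\label{lem:diag}
There is a unitary basis $\eps$ such that each plane $V_k=\operatorname{span}\{\eps_k,J\eps_k\}$, $1\leq k\leq n$, is preserved by every $\nabla_X$.
\end{lemma}

\begin{proof}
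Extend all tensors complex linearly. By (\ref{eq:pair}) we have $R(JX,JY)=R(X,Y)$, so $R(x,y)=0$ for $x,y\in\g^{1,0}$. This says that $x\mapsto\nabla_x|_{\g^{1,0}}$ is a representation of the nilpotent complex Lie algebra $\g^{1,0}$. By Lie's theorem and the Gram--Schmidt process, it is upper triangular in a basis $e_k=\frac{1}{\sqrt2}(\eps_k-\sqrt{-1}J\eps_k)$ with $\eps$ unitary.

Let $L_j$ be the matrix of $\nabla_{e_j}$ in this basis. As the connection is metric, the matrix of $\nabla_{\overline{e}_j}$ is $-L_j^{\ast}$. Since $[\nabla_{e_j},\nabla_{\overline{e}_j}]=\sqrt{-1}\,[\nabla_{\eps_j},\nabla_{J\eps_j}]$, Lemma \ref{lem:moment} reads
$$ \sum_jL_jL_j^{\ast}=\sum_jL_j^{\ast}L_j . $$
Comparing the $(k,k)$ entries, we see that the $k$-th rows of the $L_j$ have the same total square norm as their $k$-th columns. The first columns vanish off the diagonal, hence so do the first rows. Then the second columns vanish off the diagonal, hence so do the second rows, and so on. Thus all $L_j$ and $L_j^{\ast}$ are diagonal. For real $X$, it follows that $\nabla_X$ preserves each line ${\mathbb C}e_k$, hence each plane $V_k$.
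\end{proof}

Given a unitary basis $\eps$, let $J_k$ be the endomorphism equal to $J$ on $V_k$ and to $0$ on $V_k^{\perp}$, and set
$$ \omega_k(X,Y)=\langle J_kX,Y\rangle, \qquad \xi_k=[\eps_k,J\eps_k]. $$

\begin{lemma}\label{lem:bracket}
In the basis of Lemma \ref{lem:diag}, each $\xi_k$ is central and $[V_k,V_l]=0$ for $k\neq l$. In other words, the bracket is
\begin{equation}\label{eq:model}
[X,Y]=\sum_k\omega_k(X,Y)\,\xi_k
\end{equation}
with central $\xi_k$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:central} applies to $B=J_k$. It shows that $\xi_k$ is central and equals $-T(\eps_k,J\eps_k)$. In particular $\xi_k\perp V_k$.

Fix $X\in V_k$, and for $Y\in V_k^{\perp}$ let $SY$ be the $V_k^{\perp}$-component of $[X,Y]$. By (\ref{eq:sym}),
$$ \langle SY,Y\rangle=-\langle\nabla_YX,Y\rangle=0, $$
so $S$ is skew-symmetric. It is also nilpotent. Indeed, ${\mathfrak h}=V_k+{\mathbb R}\xi_k$ is $\ad_X$-invariant, so $S^mY\equiv\ad_X^mY$ modulo ${\mathfrak h}$. For large $m$ this puts $S^mY$ in ${\mathfrak h}\cap V_k^{\perp}={\mathbb R}\xi_k$, on which $S$ vanishes. Hence $S=0$, that is, $[V_k,V_k^{\perp}]\subseteq V_k$. For $k\neq l$ we conclude that $[V_k,V_l]\subseteq V_k\cap V_l=0$.
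\end{proof}

It remains to compute the curvature for a bracket of this shape. We now drop the standing assumptions.

\begin{lemma}\label{lem:model}
Suppose that {\rm (\ref{eq:model})} holds in some unitary basis. Then
\begin{equation}\label{eq:conn}
\nabla_X=-\sum_k\langle\xi_k,X\rangle J_k, \qquad T(X,Y,Z)=-\sum_k{\mathfrak S}\,\langle\xi_k,X\rangle\,\omega_k(Y,Z),
\end{equation}
and $g$ is Strominger K\"ahler-like if and only if the $\xi_k$ are mutually orthogonal.
\end{lemma}

\begin{proof}
The first formula defines a connection preserving $g$ and $J$. By (\ref{eq:model}) its torsion is given by the second formula, which is a $3$-form. So it is the Strominger connection. The $J_k$ commute, hence $R(X,Y)=-\nabla_{[X,Y]}$ and
$$ R(X,Y,Z,W)=\sum_{k,l}\langle\xi_k,\xi_l\rangle\,\omega_k(X,Y)\,\omega_l(Z,W). $$
Since $\omega_k\wedge\omega_k=0$, the cyclic sum of this expression is the $4$-form $\sum_{k<l}\langle\xi_k,\xi_l\rangle\,\omega_k\wedge\omega_l$. The forms $\omega_k\wedge\omega_l$ with $k<l$ are linearly independent, and the lemma follows.
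\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:SKL}}]
If the brackets are as stated, then (\ref{eq:model}) holds with $\xi_i=\lambda_iX_i$ for $i\leq s$ and $\xi_i=0$ for $i>s$. So $g$ is Strominger K\"ahler-like by Lemma \ref{lem:model}.

Conversely, assume (\ref{eq:KL}), and hence (\ref{eq:pair}). By Lemmas \ref{lem:bracket} and \ref{lem:model}, the bracket has the form (\ref{eq:model}) with central and mutually orthogonal $\xi_k$. Order the planes so that $\xi_i\neq0$ exactly for $i\leq s$, and put $\lambda_i=|\xi_i|$ and $X_i=\xi_i/\lambda_i$ for these $i$. Then $X_1,\ldots,X_s$ is an orthonormal basis of $\n$.

By (\ref{eq:model}) the center is $V_{s+1}\oplus\cdots\oplus V_n$. It is $J$-invariant and contains $\n$, so it contains $\n+J\n$. Let $n-r$ be the complex dimension of $\n+J\n$. Then $s\leq r$, and a unitary change of basis within the center, which does not affect the brackets, makes $\n+J\n=V_{r+1}\oplus\cdots\oplus V_n$. Comparing the real dimensions of $\n$ and $\n+J\n$ gives $s\leq2(n-r)\leq2s$.

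Finally, $\g$ is at most $2$-step because $\n$ is central, and $[JX,JY]=[X,Y]$ because each $\omega_k$ is $J$-invariant. The metric is K\"ahler if and only if $T=0$. By (\ref{eq:conn}) and the relation $\xi_k=-T(\eps_k,J\eps_k)$, this happens if and only if $s=0$, in which case $r=n$.
\end{proof}

\section{The parallel torsion case}

Lemmas \ref{lem:central}--\ref{lem:bracket} used only nilpotency and pair symmetry, so little remains to be done.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:BTP}}]
Assume (a). By (\ref{eq:bianchi}), the cyclic sum of $R$ is
$$ \sigma(X,Y,Z,W)={\mathfrak S}\,\langle T(X,Y),T(Z,W)\rangle, $$
which is a $4$-form. Then $R-\frac13\sigma$ is skew-symmetric in each pair and satisfies (\ref{eq:KL}), so it is pair symmetric. So is $\sigma$, and (b) follows.

That (b) implies (c) is Lemma \ref{lem:bracket}.

Assume (c), so that (\ref{eq:model}) and (\ref{eq:conn}) hold. A central vector has no component in any plane $V_l$ with $\xi_l\neq0$. Hence $\nabla_X\xi_k=-\sum_l\langle\xi_l,X\rangle J_l\xi_k=0$. Each $\omega_k$ is parallel as well, since $J_k$ commutes with $\nabla_X$. The formula for $T$ in (\ref{eq:conn}) now gives (a).
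\end{proof}

\end{document}
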